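# Linear functionals of eigenvectors at any rank, down to the BBP transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a dimension-free Berry–Esseen bound for linear functionals of an empirical eigenvector, in Gaussian matrix denoising and in Gaussian PCA. The signal or covariance matrix is arbitrary, and the bound contains no rank, condition number or logarithm. In the setting of Agterberg (2023) it is at most a constant times the square of his bound. It remains effective down to the critical window of the BBP transition. We also construct confidence intervals that are valid for every direction and do not use the rank. In matrix denoising, away from the transition, our conditions for normality are necessary and the interval length is rate-optimal.

## 1. Setting and previous results

We consider two models, with $n,p\ge2$.

- **(D)** We observe $Y=S+\sigma W$. Here $S$ is any symmetric $n\times n$ matrix, and $W$ is GOE with off-diagonal variance 1 and diagonal variance 2.
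- **(P)** We observe an $n\times p$ matrix $X$ with i.i.d. $N(0,\Sigma)$ rows. Here $\Sigma$ is any positive definite matrix.

Let $\lambda_1\ge\lambda_2\ge\cdots$ be all the eigenvalues of $S$ or $\Sigma$, zeros included, with orthonormal eigenvectors $u_k$. Fix a simple eigenvalue $\lambda=\lambda_j$. Put $u=u_j$ and $\Delta=\min_{k\ne j}|\lambda-\lambda_k|$.

Let $\hat u$ be the $j$-th unit eigenvector of $Y$ or $X^\top X/n$, with the usual sign convention $u^\top\hat u\ge0$. For a deterministic unit vector $a$, write $a_k=a^\top u_k$. The target is $\alpha=a^\top u$.

With sums and maxima over $k\ne j$, define

$$
\begin{array}{c|c|c}
 & \text{(D)} & \text{(P)}\\\hline
e_k & \sigma/(\lambda-\lambda_k) & n^{-1/2}\lambda_k/(\lambda-\lambda_k)\\
s^2 & \sum a_k^2e_k^2 & \sum a_k^2 e_k^2\,\lambda/\lambda_k\\
\psi & 1 & 1+n^{-1/2}\sum e_k\\
\delta & \max|e_k| & \max(n^{-1/2},\max|e_k|)\\
\rho_i\ (i=3,4) & \sum|e_k|^i & n^{1-i/2}+\sum|e_k|^i
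\end{array}
$$

In both models put $\rho=\sum e_k^2$ and $\theta=1-\rho$. When $\rho<1$, let

$$
\varepsilon=\frac{\delta}{\theta^{1/2}}+\frac{\rho_3}{\theta^{3/2}},\qquad
\varepsilon_*=\frac{\rho_4^{1/2}}{\theta}+\frac{\rho_3}{\theta^{3/2}} .
$$

Since $\delta^3\le\rho_3\le2\delta$, we have $\varepsilon\le3\delta\theta^{-3/2}$, and $\varepsilon\to0$ exactly when $\rho_3=o(\theta^{3/2})$. Also $\psi\ge\theta$, because in (P) every negative $e_k$ has $|e_k|\ge n^{-1/2}$. The condition $\rho<1$ is the finite-sample form of the classical outlier criterion [9, 10].

### Best previous results

**Agterberg [1, Theorem 2.1]** treats (D) with $S$ of rank $r$ and smallest nonzero singular value $\lambda_{\min}$. He bounds the Kolmogorov distance between $(a^\top\hat u-\alpha u^\top\hat u)/s$ and $N(0,1)$ by a constant times

$$
\mathrm{Err}=\frac{\sigma r\sqrt{n\log n}}{\lambda_{\min}}+\frac{\sigma r^{3/2}\log n}{\Delta}+n^{-9}.
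$$

His Theorem 3.1 is the analogue for spiked PCA, with a rate no faster than $n^{-1/2}$. His confidence intervals also need a known rank, gaps between all the spikes, and restrictions on $a$ and on the condition number. He asks for the optimal dependence on these parameters, and whether normality persists when $\Delta\asymp\sigma$.

**Li, Cai, Poor and Chen [2]** introduced the debiased estimator used in [1]. Their error bounds are optimal up to factors of $r$ and $\log n$. **Cheng, Wei and Chen [3]** give intervals under asymmetric noise, and leave open the case of large $|\alpha|$.

**Koltchinskii, Löffler and Nickl [4]** allow a general $\Sigma$. They assume $\Delta\asymp\|\Sigma\|$ and effective rank $o(n)$, and they split the sample. Their Remark 3.1 raises the question of asymptotically normal estimators beyond effective rank $o(n)$.

**Bao, Ding, Wang and Wang [5]** obtain limit laws within a factor $n^{c}$ of the critical signal and gap scales. They allow non-Gaussian data, but assume $p\asymp n$ and that $\Sigma-I$ has fixed rank. See [6] for more general bulk spectra. The recent papers [7, 8] determine the order of the $\ell_2$ error when a bounded number of eigenvalues lie near $\lambda$.

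## 2. New results

Throughout, $C$ and the constants in $O(\cdot)$ are absolute.

**Theorem 1.** In either model, suppose $\rho<1$ and $a\ne\pm u$. Let $F=\sqrt\psi\,(a^\top\hat u-\alpha\,u^\top\hat u)/s$. Then

$$
\sup_t|\mathbb P(F\le t)-\Phi(t)|\le C\varepsilon^2 .
$$

In (D) the bound is at most $C\sigma^2/(\Delta^2(1-\rho)^3)$.

This improves the previous results in three ways.

- **Rate.** In the setting of [1], $\delta$ and $\sqrt\rho$ are $O(\mathrm{Err})$, so the error is $O(\mathrm{Err}^2)$. The same holds for his PCA bound, which also dominates $|\psi-1|$. In (P), the rate is $1/n$ when $\Delta\gtrsim\lambda$ and $\theta\gtrsim1$.
- **Rank.** In (D), take any number of equally spaced spikes, each at least $2\sigma\sqrt n$. Then $\rho\le\frac14+\pi^2\sigma^2/(3\Delta^2)$. So it suffices that $\Delta/\sigma\to\infty$, however slowly.
- **Signal strength.** For one spike in (D), it suffices that $\lambda/(\sigma\sqrt n)-1\gg n^{-1/3}$, the scale of the critical window. In the model of [5] with Gaussian data, their factors $n^c$ can be replaced by any diverging sequence.

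For inference, let $\hat\lambda$ be the $j$-th eigenvalue of $Y/\sigma$ in (D), or of $XX^\top/n$ in (P). Let $R$ be the Moore–Penrose inverse of $\hat\lambda I$ minus that matrix, and put $r_i=\operatorname{tr}R^i$. Define

$$
\begin{array}{c|c|c|c|c}
 & \hat h & T & \hat\ell & \hat B\\\hline
\text{(D)} & 1+r_2 & \sqrt{1+r_2}\;a^\top\hat u & Ra & R^2/\hat h\\
\text{(P)} & r_2 & \sqrt{\hat\lambda r_2/r_1}\;a^\top\hat u & RXa/\sqrt{nr_1} & R^2/r_2-R/r_1
\end{array}
$$

$$
\hat V=\|\hat\ell\|^2+T^2\Big(\frac{(\operatorname{tr}R\hat B)^2}{\hat h}-\frac12\|\hat B\|_F^2\Big),\qquad \hat\nu=|T|\,\|\hat B\| .
$$

The estimator $T$ is a rank-free variant of the one in [2]. For fixed $\gamma\in(0,1)$, let $z=\Phi^{-1}(1-\gamma/2)$ and $C_\gamma=4(2+5z)\gamma^{-3/2}$. The interval is

$$
\mathcal I=\Big[\,T\pm\big(z\,\hat V_+^{1/2}+C_\gamma\hat\nu\big)\Big].
$$

**Theorem 2.** In either model, take any sequence of instances with $\rho<1$ and $\varepsilon\to0$, and any unit vectors $a$.

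(a) $\liminf\mathbb P(\alpha\in\mathcal I)\ge1-\gamma$. Both $|T-\alpha|$ and the length of $\mathcal I$ are $O_P(s/\sqrt\theta+|\alpha|\varepsilon_*)$.

(b) If $|\alpha|\varepsilon^2=o(s/\sqrt\theta)$, then $(T-\alpha)/\hat V^{1/2}\Rightarrow N(0,1)$. The coverage then tends to $1-\gamma$, with or without the term $C_\gamma\hat\nu$.

(c) If $|\alpha|\varepsilon_*=o(s/\sqrt\theta)$, then the conclusions of (b) hold and $\theta\hat V/s^2\to1$ in probability.

The hypotheses for the intervals in [1] imply (c) in (D) and (b) in (P). Unknown $\sigma$ is treated at the end of Section 6.

In (P), suppose $\Delta\gtrsim\lambda$, $\theta\gtrsim1$ and $ns^2\gtrsim1$. Then $T$ is $\sqrt n$-consistent and, once studentized, asymptotically normal, whatever the effective rank. This answers the question in [4] on the supercritical side.

**Theorem 3 (sharpness in (D)).** Let $\mathrm{Kol}(S)$ be the supremum over $a\neq\pm u$ of the left side in Theorem 1.

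(a) Always $\mathrm{Kol}(S)\ge1-\Phi(\Delta/\sigma)$. If $\mathrm{Kol}(S)\to0$, then $\limsup\rho\le1$.

(b) If $n=2$ and $\Delta/\sigma$ is large, then $\mathrm{Kol}(S)\ge\sigma^2/(C\Delta^2)$.

(c) Let $\rho<1$ and $\gamma\le1/4$. Suppose an interval covers $|a^\top u_j(S')|$ with probability at least $1-\gamma$ for every symmetric $S'$ whose $\delta,\rho,\rho_3$ are at most those of $S$. Then under $S$, with probability at least $3/8$, its length is at least $(s+|\alpha|\sqrt{\rho_4})/C$.

So when $\rho$ stays away from 1, normality holds uniformly in $a$ **if and only if** $\Delta/\sigma\to\infty$ and eventually $\rho<1$. In particular it fails for $\Delta\asymp\sigma$, at any signal strength.

When $\theta\gtrsim1$, Cauchy–Schwarz gives $\varepsilon_*\asymp\sqrt{\rho_4}$. The length in Theorem 2(a) is then optimal for every $a$.

**Limitations.** The noise is Gaussian, as in [1]. We do not claim that $C_\gamma$ or the powers of $\theta$ are optimal. The lower bounds concern (D) only. In (P), the length bound in Theorem 2(a) may be loose for very strong spikes.

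**Method.** As in [2, 11], we condition on the minor orthogonal to $u$. We control its resolvent by stochastic characteristics, a method from [12, 13]. The new ingredients are a dimension-free Lyapunov function along real characteristics, and a cancellation that improves the rate from $\varepsilon$ to $\varepsilon^2$.

## 3. A dimension-free resolvent estimate

Split the coordinates of a Euclidean space into $d\in\{1,2\}$ blocks, with projections $E_i$. Let $J=(1)$ if $d=1$, and $J=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ if $d=2$. Put

$$
\mathcal S[B]=\sum_{i,l}J_{il}\operatorname{tr}(E_lB)\,E_i,\qquad \mathcal T[B]=\sum_{i,l}J_{il}E_iBE_l .
$$

Let $W_t$ be $\mathcal T$ applied to a GOE Brownian motion. For symmetric $B$ we have $dW\,B\,dW=(\mathcal S+\mathcal T)[B]\,dt$. By *volatility* we mean the square root of the quadratic variation rate. The volatility of $\operatorname{tr}(B\,dW)$ is at most $\sqrt2\|B\|_F$.

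Call a random vector $\mu$ *$\epsilon$-centred on $\Omega$* if

$$
|\mathbb E1_\Omega\mu|+\mathbb E1_\Omega|\mu|^2\le C\epsilon^2 .
$$

This property is preserved by convex combinations. By Cauchy–Schwarz, it is also preserved when an event of probability $O(\epsilon^2)$ is removed from $\Omega$.

**Proposition 4.** Let $G_0=A^{-1}$ be diagonal, let $\vartheta\in(0,1)$, and let $\epsilon$ be below a small absolute constant. Assume

$$
\max_i\operatorname{tr}E_iG_0^2\le1-\vartheta,\qquad\|G_0\|\le\epsilon\vartheta^{1/2},\qquad\operatorname{tr}|G_0|^3\le\epsilon\vartheta^{3/2}.
$$

Put $P_0=\operatorname{diag}(\operatorname{tr}E_iG_0^2)$ and $H=A+\mathcal S[G_0]-W_1$. There is an event $\Omega$, determined by $(W_t)$, with $\mathbb P(\Omega^c)\le C\epsilon^2$, on which $H$ is invertible with the same inertia as $A$. The inverse $G=H^{-1}$ satisfies:

(i) $\|G\|\le C\epsilon\vartheta^{-1/2}$ on $\Omega$.

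(ii) $\mathbb E1_\Omega(\operatorname{tr}E_i(G-G_0))^2\le C\epsilon^2/\vartheta$, and $\mathbb E1_\Omega\operatorname{tr}G^4\le C\vartheta^{-4}\operatorname{tr}G_0^4+C\vartheta^{-5}(\operatorname{tr}|G_0|^3)^2$.

(iii) For deterministic $w\neq0$, let $q(G)=(\|E_iGw\|^2)_{i\le d}$. Then

$$
\vartheta\,\|G_0w\|^{-2}\big(q(G)-(I-P_0J)^{-1}q(G_0)\big)
$$

is $\epsilon$-centred on $\Omega$.

### Proof

**Step 1: the flow.** Solve $\dot A_t=\mathcal S[G_t]$ with $G_t=(A_t-W_t)^{-1}$ and $A_0=A$. This equation has an adapted solution as long as $\|G_t\|$ stays bounded. In Steps 1–4 we write $G$ for $G_t$. Itô's formula gives

$$
dG=G\,dW\,G+G\,\mathcal T[G]\,G\,dt .
$$

Define $M_k=\operatorname{tr}|G|^k$, $P_{il}=\operatorname{tr}(GE_iGE_l)$ and $\Theta_{ilm}=\operatorname{tr}(GE_iGE_lGE_m)$. For arrays indexed by blocks, $|\cdot|$ is the Euclidean norm.

In the product rule, a pair $GE_iG$ produces the cross term

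$$
\sum_l(PJ)_{il}\,GE_lG+G\,\mathcal T[GE_iG]\,G .
$$

The map $\mathcal T$ has norm at most 2 on every Schatten class. Bounding the terms containing $\mathcal T$ by Hölder's inequality gives

$$
\begin{array}{c|l|l}
\text{process}&\text{drift}&\text{volatility}\\\hline
P& PJP+O(M_4)&O(M_6^{1/2})\\
\Theta& (PJ\otimes I\otimes I+I\otimes PJ\otimes I+I\otimes I\otimes PJ)\Theta+O(M_5)&O(M_8^{1/2})\\
M_4&4\operatorname{tr}(G^4\mathcal S[G^2])+2\operatorname{tr}(G^3\mathcal S[G^3])+O(M_6)&O(M_{10}^{1/2})\\
q& PJq+O(\|G\|^2|q|)&O(\|G\|\,|q|)
\end{array}
$$

The drift of $\operatorname{tr}E_iG$ is a sum of entries of $\Theta$, and its volatility is $O(M_4^{1/2})$.

**Step 2: a Lyapunov function.** For $t\in[0,1]$ put $\tau=1+\vartheta-t$ and $\omega=\vartheta/\tau^2$. Then $\int_0^1\omega\,dt\le1$.

The matrix $\bar P_t=(I-tP_0J)^{-1}P_0$ solves $\bar P'=\bar PJ\bar P$. Its Neumann series shows that it is symmetric and entrywise nonnegative, with row sums at most $(1-\vartheta)/(1-t(1-\vartheta))\le1/\tau$. Let $\Xi=P-\bar P$ and

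$$
\mathcal L=\tau^6\big(\omega|\Xi|^2+\omega M_4+|\Theta|^2\big),\qquad\zeta_0=1\wedge\inf\{t:\mathcal L\ge\vartheta^3\}.
$$

Up to time $\zeta_0$ we have $|\Xi|\le\omega$ and $\|G\|^2\le M_4^{1/2}\le\omega$. Hence the flow exists. Also, the row sums of $P$, and therefore $\|P\|$ and $\|\mathcal S[G^2]\|$, are at most $1/\tau+C\omega$.

Use $PJP-\bar PJ\bar P=PJ\Xi+\Xi J\bar P$, together with $M_{k+1}\le\sqrt\omega M_k$ and $M_8\le M_4^2\le\omega^2M_4$. The table then gives

$$
\begin{aligned}
\operatorname{drift}|\Xi|^2&\le(4/\tau+C\omega)|\Xi|^2+C(|\Xi|M_4+M_6),\\
\operatorname{drift}M_4&\le(4/\tau+C\omega)M_4+C|\Theta|^2,\\
\operatorname{drift}|\Theta|^2&\le(6/\tau+C\omega)|\Theta|^2+C\omega^2M_4 .
\end{aligned}\tag{1}
$$

Here $|\Xi|M_4+M_6\le2\omega M_4$. The derivatives of the weights $\tau^6\omega=\vartheta\tau^4$ and $\tau^6$ cancel the terms $4/\tau$ and $6/\tau$ exactly. So $\mathcal L$ has drift at most $C\omega\mathcal L$. Its volatility is at most

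$$
C\tau^6\big(\omega|\Xi|M_6^{1/2}+\omega M_{10}^{1/2}+|\Theta|M_8^{1/2}\big)\le C\sqrt\omega\,\mathcal L .
$$

The process $\tau\|Gw\|^2=\tau\sum_iq_i$ satisfies the same two inequalities.

For either process, the fourth power multiplied by $\exp(-C\int_0^t\omega)$ is a supermartingale when stopped at $\zeta_0$. So the stopped process has $L^4$ norm at most $C$ times its initial value. By hypothesis,

$$
\mathcal L_0\le C\vartheta\operatorname{tr}G_0^4+C(\operatorname{tr}|G_0|^3)^2\le C\epsilon^2\vartheta^3. \tag{2}
$$

Markov's inequality gives $\mathbb P(\zeta_0<1)\le C\epsilon^2$. On $\{t\le\zeta_0\}$ we also get

$$
\big\||\Xi|^2+M_4+|\Theta|^2/\omega\big\|_{L^4}\le C\epsilon^2\omega^2,\qquad\|\tau q\|_{L^4}\le C\|G_0w\|^2. \tag{3}
$$

Integrating the drift and variance of $\operatorname{tr}E_iG$ with (3) yields

$$
\|\operatorname{tr}E_i(G_{t\wedge\zeta_0}-G_0)\|_{L^2}\le C\epsilon\vartheta\tau^{-3/2}. \tag{4}
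$$

Put $\bar A_t=A+t\mathcal S[G_0]$ and $D_t=A_t-\bar A_t$. Integrating (4) gives

$$
\Big\|\sup_{t\le\zeta_0}\|D_t\|\Big\|_{L^2}\le C\epsilon\sqrt\vartheta. \tag{5}
$$

**Step 3: the spectral gap.** Let $\eta=1/(8\epsilon\sqrt\vartheta)$. Run two more flows, with the same $W_t$, from $A^\pm=A\pm\eta I$.

Since $\eta\|G_0\|\le1/8$, the matrices $A^\pm$ have the inertia of $A$. Both $\operatorname{tr}E_i(G_0^\pm)^2$ and $\operatorname{tr}E_iG_0G_0^\pm$ are at most

$$
1-\vartheta+3\eta\operatorname{tr}|G_0|^3\le1-\vartheta/2 .
$$

So Step 2 applies to these flows with parameters $(\vartheta/2,5\epsilon)$. Moreover,

$$
\pm(\bar A_t^\pm-\bar A_t)=\eta\big(I-t\mathcal S[G_0G_0^\pm]\big)\succeq\tfrac12\eta\tau I .
$$

Let $\zeta$ be the minimum of the three times $\zeta_0$ and the first time that one of the three norms $\|D_t\|$ reaches $\sqrt\vartheta$. Put $\Omega=\{\zeta=1\}$. By Step 2 and (5), $\mathbb P(\Omega^c)\le C\epsilon^2$.

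For $t\le\zeta$ and $\epsilon\le1/64$, we have $\pm(A_t^\pm-A_t)\succeq\frac14\eta\tau I$. The matrices $A_t-W_t$ and $A_t^\pm-W_t$ stay invertible, so by continuity all three keep the inertia of $A$. Monotonicity of eigenvalues then shows that $A_t-W_t$ has no eigenvalue in $(-\eta\tau/4,\eta\tau/4)$. Hence

$$
\|G_t\|\le32\,\epsilon\sqrt\omega\qquad(t\le\zeta). \tag{6}
$$

**Step 4: centring.** In the first line of (1), use $|\Xi|M_4\le\omega|\Xi|^2+M_4^2/\omega$. By (3) and (6),

$$
\mathbb E1_{t\le\zeta}\,\tau^4(M_4^2/\omega+M_6)\le C\epsilon^4\vartheta^2\omega .
$$

Gronwall's inequality, applied to the stopped process $\tau^4|\Xi|^2$, gives

$$
\|1_{t\le\zeta}\,\Xi_t\|_{L^2}\le C\epsilon^2\omega. \tag{7}
$$

Normalize $\|G_0w\|=1$, and let

$$
\Psi_t=(I-P_0J)^{-1}(I-tP_0J)=I+(1-t)\bar P_1J .
$$

Then $\|\Psi_t\|\le\tau/\vartheta$ and $\Psi'=-\Psi\bar PJ$. So up to time $\zeta$, the process $\vartheta\Psi q$ has drift $O((|\Xi|+\epsilon^2\omega)\tau|q|)$ and volatility $O(\epsilon\sqrt\omega\,\tau|q|)$.

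By (3) and (7), the integrated drift is $O(\epsilon^2)$ in $L^1$ and $O(\epsilon)$ in $L^2$. The stopped martingale part has mean zero and is $O(\epsilon)$ in $L^2$. This proves (iii) with $G_1$ in place of $G$.

For $G_1$, part (i) follows from (6). Part (ii) follows from (2), (4) and $\mathbb E\mathcal L_{\zeta_0}\le C\mathcal L_0$.

**Step 5: removing $D_1$.** On $\Omega$ we have $H=G_1^{-1}-D_1$. The number $\varsigma=\|G_1\|\|D_1\|$ is at most $32\epsilon\le\frac12$, and $\|1_\Omega\varsigma\|_{L^2}\le C\epsilon^2$ by (5).

So $H$ has the inertia of $G_1$, and $G=(I-G_1D_1)^{-1}G_1$. Every Schatten norm of $G$ is at most twice that of $G_1$. Furthermore,

$$
|q(G)-q(G_1)|\le C\varsigma|q(G_1)|,\qquad|\operatorname{tr}E_i(G-G_1)|\le2\|D_1\|\operatorname{tr}G_1^2\le C\|D_1\|/\vartheta .
$$

With (3) and (5), these bounds transfer (i)–(iii) to $G$. ∎

## 4. A common reduction of the two models

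We may assume that $\varepsilon$ is small, since otherwise Theorem 1 is trivial. Work in the eigenbasis. Write $\Lambda=\operatorname{diag}(\lambda_k)_{k\ne j}$ and $a_\perp=(a_k)_{k\ne j}$.

Below, $g$ is a standard Gaussian vector and $\xi$ is a standard Gaussian scalar. They are independent of each other and of the Brownian motion in Proposition 4.

**Model (D).** Scale so that $\sigma=1$. Then

$$
Y=\begin{pmatrix}\lambda+\sqrt2\xi&g^\top\\ g&Y'\end{pmatrix},\qquad Y'=\Lambda+W_1 .
$$

Apply Proposition 4 with $d=1$, $G_0=\operatorname{diag}(e_k)$, $\vartheta=\theta$, $\epsilon=\varepsilon$ and $w=a_\perp$. Put $m=\operatorname{tr}G_0$, $z_0=\lambda+m$ and $\kappa=1$. Then $H=z_0I-Y'$.

**Model (P).** Scale so that $\lambda=1$. Then $X=(g,\;N\Lambda^{1/2})$, where $N$ is a standard Gaussian matrix. Put $\kappa=(1+\rho)/2$, $m=\sqrt{\kappa n}$, $z_0=n\psi/m$, and

$$
Y=XX^\top/m=Y'+gg^\top/m,\qquad Y'=N\Lambda N^\top/m .
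$$

Apply Proposition 4 with $d=2$, $\vartheta=\theta/2$, $\epsilon=8\varepsilon$, and

$$
G_0=\operatorname{diag}(e_k/\sqrt\kappa)\oplus\sqrt{\kappa/n}\,I_n,\qquad w=\Lambda^{-1/2}a_\perp\oplus0 .
$$

Here $P_0=\operatorname{diag}(\rho/\kappa,\kappa)$, and $\rho/\kappa\le\kappa=1-\vartheta$. Direct computation gives

$$
H=\begin{pmatrix}m\Lambda^{-1}&-N^\top\\-N&z_0I\end{pmatrix},\qquad G_{22}=(z_0-Y')^{-1},\qquad E_2Gw=G_{22}N\Lambda^{1/2}a_\perp/m .
$$

Also $\|G_0w\|^2=s^2/\kappa$, and the second row of $(I-P_0J)^{-1}$ is $(\kappa,1)/\theta$.

**Both models.** By the inertia statement, $Y'$ has exactly $j-1$ eigenvalues above $z_0$ on $\Omega$. Define

$$
h_0=1_{\rm(D)}+\operatorname{tr}(z_0-Y')^{-2},\qquad K=h_0^{-1/2}(z_0-Y')^{-1},\qquad\iota=1_{\rm(D)}/h_0,\qquad\ell=E_dGw,
$$

$$
\mu_0=\operatorname{tr}K-m/\sqrt{h_0},\qquad\mu_1=\theta h_0/\kappa-1,\qquad\mu_2=\theta\|\ell\|^2/s^2-1 .
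$$

If $s=0$, then $\ell=0$ and we set $\mu_2=0$.

Part (iii) shows that $\mu_2$ is $\varepsilon$-centred. Summing (iii) over a basis of the last block shows the same for $\mu_1$. By Chebyshev's inequality and (ii), we can remove probability $O(\varepsilon^2)$ from $\Omega$ so that all $|\mu_i|\le\frac12$. We then have

$$
\iota+\operatorname{tr}K^2=1,\qquad\|K\|\le\bar\varepsilon:=C\varepsilon,\qquad\mathbb E1_\Omega\mu_0^2\le C\varepsilon^2,\qquad\mathbb E1_\Omega\operatorname{tr}K^4\le C\varepsilon_*^2. \tag{8}
$$

Let $\chi=0$ in (D), and $\chi=1/(z_0\sqrt{h_0})$ in (P). Since $\psi\ge\theta$, in (P) we have $\chi\le C(n\theta)^{-1/2}$. So we may assume $\chi\le\bar\varepsilon$.

**The eigenvector.** Condition on a Brownian path in $\Omega$. Write

$$
\langle A\rangle=g^\top Ag-\operatorname{tr}A,\qquad K_x=K(I+xK)^{-1},\qquad\ell_x=(I+xK)^{-1}\ell .
$$

Let $|x|\le1/(2\bar\varepsilon)$. By the Schur complement formula, $z_0+x/\sqrt{h_0}$ is an eigenvalue of $Y$ when

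$$
g^\top K_xg=m/\sqrt{h_0}+\iota x-\sqrt{2\iota}\,\xi. \tag{9}
$$

Put $U=\langle K\rangle+\sqrt{2\iota}\,\xi$, which has variance 2. Then (9) is equivalent to

$$
x\,(\iota+g^\top KK_xg)=U+\mu_0. \tag{10}
$$

The event $\mathcal E=\{|U|\le1/(16\bar\varepsilon),\ |\langle K^2\rangle|\le\frac12\}$ has probability $1-O(\varepsilon^2)$. On it, $\|Kg\|^2\le\frac32$, and the bracket in (10) is at least $\frac13$.

The intermediate value theorem therefore gives a root of (10) in the allowed range, with $|x|\le3|U+\mu_0|$. From now on $x$ denotes this root. The resulting eigenvalue lies in the same spectral gap of $Y'$ as $z_0$. By interlacing, it is the $j$-th eigenvalue of $Y$ and it is simple.

In (D), extend $K$, $g$ and $\ell$ by zero in the direction $u$. The unit eigenvector of $Y$ is

$$
y=h^{-1/2}(\sqrt\iota\,u+K_xg),\qquad h=\iota+\|K_xg\|^2\in[\tfrac29,6],
$$

where the first term of $y$ is absent in (P). We have $\hat u=y$ in (D), and $\hat u=X^\top y/\|X^\top y\|$ in (P). In both cases, using (9) in (P),

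$$
\beta:=\frac{a^\top\hat u}{u^\top\hat u}=\alpha+\ell_x^\top g,\qquad(u^\top\hat u)^2=\frac{\kappa}{\psi h_0h(1+\chi x)}. \tag{11}
$$

## 5. Proof of Theorem 1

**Lemma 5.** Let $Z$ be a linear form of variance 1 in a standard Gaussian vector. Let $\mathsf p$ be a polynomial of degree at most 8 in that vector. Then

$$
\sup_t|\mathbb P(Z+\mathsf p\le t)-\Phi(t)|\le C\big(\|\mathbb E[\mathsf p\mid Z]\|_{L^2}+\|\mathsf p\|_{L^2}^2\big).
$$

*Proof.* First let $\mathsf p=\pi(Z)$ and put $v=\|\pi(Z)\|_{L^2}$. The coefficients of $\pi$ are $O(v)$. We claim that, uniformly in $t$,

$$
\mathbb P(Z+\pi(Z)\le t)=\Phi(t)-\Phi'(t)\pi(t)+O(v^2). \tag{12}
$$

This is trivial unless $v$ is small. Put $L=v^{-1/16}$. Then $|\pi|,|\pi'|\le\frac12$ on $[-L,L]$, and $\mathbb P(|Z|>L/2-1)=O(v^2)$. For $|t|>L/2$, (12) follows from the Gaussian tails.

For $|t|\le L/2$, the increasing map $\mathrm{id}+\pi$ on $[-L,L]$ takes the value $t$ at a unique point $t'$. It satisfies

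$$
|t'-t|\le\min\big(\tfrac12,\ Cv(1+|t|)^8\big),\qquad|t'-t+\pi(t)|\le Cv^2(1+|t|)^{16}.
$$

Taylor expansion of $\Phi(t')$ proves (12).

In general, apply (12) conditionally on the coordinates orthogonal to $Z$, and average. The first-order term becomes $\Phi'(t)\,\mathbb E[\mathsf p\mid Z=t]$. This is $O(\|\mathbb E[\mathsf p\mid Z]\|_{L^2})$, because the conditional expectation has degree at most 8. ∎

Now let $v=\ell/\|\ell\|$, $Z=v^\top g$ and $Z_i=v^\top K^ig$. By (11),

$$
F=\Big(\frac{1+\mu_2}{1+\mu_1}\Big)^{1/2}F_0,\qquad F_0=\frac{v^\top(I+xK)^{-1}g}{\sqrt{h(1+\chi x)}} .
$$

Define the polynomial of degree at most 4

$$
\Gamma=1+Z^2+U^2+\bar\varepsilon^{-2}\big(Z_1^2+\langle K^2\rangle^2\big)+\bar\varepsilon^{-4}\big(Z_2^2+\langle K^3\rangle^2\big).
$$

By (8), $\mathbb E\Gamma\le C$. Gaussian hypercontractivity then bounds every fixed moment of $\Gamma$.

Put $\eta^2=\varepsilon^2+\mu_0^2$. On $\mathcal E$, equation (10) gives $x=O(\Gamma^{1/2})$ and $x=U+O(|\mu_0|+\varepsilon\Gamma)$. Expanding in $xK$, and using $\|Kg\|^2\le\frac32$ and $|\operatorname{tr}K^3|\le\bar\varepsilon$, we obtain

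$$
\begin{aligned}
v^\top(I+xK)^{-1}g&=Z-xZ_1+x^2Z_2+O(\varepsilon^2|x|^3)=Z-UZ_1+O(\eta^2\Gamma^{3/2}),\\
h&=1+\langle K^2\rangle-2x\,g^\top K^3g+O(\varepsilon^2x^2)=1+\langle K^2\rangle-2U\operatorname{tr}K^3+O(\eta^2\Gamma).
\end{aligned}
$$

Also $h-1$ and $\chi x$ are $O(\varepsilon\Gamma^{1/2})$. Hence on $\mathcal E$,

$$
|F_0-Z-\mathsf p|\le C\eta^2\Gamma^2,\qquad\mathsf p=-UZ_1-\tfrac12Z\langle K^2\rangle+(\operatorname{tr}K^3-\chi/2)\,ZU .
$$

We have $\|\mathsf p\|_{L^2}\le C\varepsilon$. The key point is that the conditional mean of $\mathsf p$ is of smaller order. With $k_i=v^\top K^iv=O(\varepsilon^i)$,

$$
\mathbb E[U\mid Z]=k_1(Z^2-1),\qquad\mathbb E[\langle K^2\rangle\mid Z]=k_2(Z^2-1),
$$

$$
\mathbb E[UZ_1\mid Z]=k_1^2Z(Z^2-1)+2(k_2-k_1^2)Z .
$$

So $\|\mathbb E[\mathsf p\mid Z]\|_{L^2}\le C\varepsilon^2$.

Apply Lemma 5 to the two polynomials $\mathsf p\pm C\eta^2\Gamma^2$. It shows that the conditional law of $F_0$ is within $C\eta^2$ of $N(0,1)$ in Kolmogorov distance. Averaging over the Brownian path and using (8),

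$$
\mathbb P(F\le t)=\mathbb E\,1_\Omega\,\Phi\Big(t\sqrt{\tfrac{1+\mu_1}{1+\mu_2}}\Big)+O(\varepsilon^2).
$$

As a function of $(\mu_1,\mu_2)\in[-\frac12,\frac12]^2$, the integrand has first and second derivatives bounded uniformly in $t$. Since $(\mu_1,\mu_2)$ is $\varepsilon$-centred, Taylor expansion gives $\Phi(t)+O(\varepsilon^2)$. ∎

## 6. Proof of Theorem 2

We keep the conditioning of Section 4. Conditional $O_P$ bounds are uniform over paths in $\Omega$.

For $A$ and $v$ not depending on $(g,\xi)$, both $\|Ag\|$ and $\langle A\rangle$ are $O_P(\|A\|_F)$, and $v^\top g=O_P(\|v\|)$. Also $x=O_P(1)$ and $h=1+O_P(\varepsilon)$.

Let $c=0$ in (D). In (P), let $c=1/\operatorname{tr}K\asymp(n\theta)^{-1/2}$, which is $O(\varepsilon)$ and $O(\varepsilon_*)$. Define

$$
B=K^2-cK,\qquad b=\|B\|_F,\qquad\nu=|\alpha|\,\|B\|,
$$

$$
Q=\ell^\top g-\tfrac\alpha2\langle B\rangle,\qquad V=\operatorname{Var}Q=\|\ell\|^2+\tfrac12\alpha^2b^2,\qquad\mathcal D=\|\ell-\alpha Bg\|^2-\|\ell\|^2-\alpha^2b^2 .
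$$

Then $\|B\|=O(\varepsilon^2)$ and $b=O(\varepsilon)$. In (P), $\operatorname{tr}B=0$. Almost surely $B\neq0$, so $V>0$.

**Lemma 6.** We have

$$
T-\alpha=Q+O_P(\varepsilon\sqrt V),\qquad\hat V=V+\mathcal D+O_P(\varepsilon V),\qquad\hat\nu=\nu+O_P(\varepsilon\sqrt V).
$$

*Proof.* In (P) the statistics are scale invariant. So we may compute $R$ from $Y=XX^\top/m$, with $\hat\ell=RXa/\sqrt{mr_1}$.

**Step 1: the pseudoinverse.** Let $\Pi=I-yy^\top$ and $L=\sqrt{h_0}(\hat\lambda I-Y)$. Equation (9) gives $LK_xL=L$ in both models. Multiplying by $L^+$ on both sides,

$$
\tilde R:=R/\sqrt{h_0}=\Pi K_x\Pi. \tag{13}
$$

Write $\|\cdot\|_1$ for the trace norm. Then $\|\tilde R-K_x\|_1\le3\|K_x\|=O(\varepsilon)$. Since $K_x-K=-xKK_x$, it follows that

$$
\|\tilde R-K\|_F=O_P(\varepsilon),\qquad\tilde h:=\hat h/h_0=1+O_P(\varepsilon),\qquad\operatorname{tr}\tilde R=\operatorname{tr}K+O_P(1).
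$$

In (P), both $c\operatorname{tr}\tilde R$ and $m/r_1$ are therefore $1+O_P(\varepsilon)$.

**Step 2: quadratic terms.** Let $f(t)=(1+cx)t^2-ct$. Then

$$
B_x:=f(K_x)=B(I+xK)^{-2}=B-2xBK+BK^2M,
$$

where $M$ commutes with $K$ and $\|M\|\le Cx^2$. We have

$$
|g^\top BK^2Mg|\le\|Bg\|\,\|KM\|\,\|Kg\|,\qquad|\operatorname{tr}BK^2M|\le b\,\|K^2\|_F\|M\| .
$$

Hence

$$
\langle B_x\rangle-\langle B\rangle,\quad\|B_x-B\|_F,\quad\|(B_x-B)g\|\quad\text{are all }O_P(\varepsilon b). \tag{14}
$$

Next, $B_xy=K_xB_xg/\sqrt h$ has norm $O_P(\varepsilon b)$. The vector

$$
(1+cx)\,\Pi K_xy=\Pi B_xg/\sqrt h \tag{15}
$$

has norm $O_P(b)$. By (13),

$$
f(\tilde R)=\Pi B_x\Pi-(1+cx)(\Pi K_xy)(\Pi K_xy)^\top .
$$

Therefore

$$
\|f(\tilde R)-B_x\|_1=O_P(\varepsilon b). \tag{16}
$$

**Step 3: the estimator.** By (9) and (11), $T=\varrho\beta$ with $\varrho>0$. Here $\varrho^2=\tilde h/h$ in (D), and $\varrho^2=\tilde h\,g^\top K_xg/(h\operatorname{tr}\tilde R)$ in (P). Equivalently,

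$$
\text{(D)}\quad h(1-\varrho^2)=g^\top B_xg-\operatorname{tr}f(\tilde R),\qquad
\text{(P)}\quad\frac{c\operatorname{tr}\tilde R}{\tilde h}(1-\varrho^2)=\frac{g^\top B_xg}{h}-\frac{\operatorname{tr}f(\tilde R)}{\tilde h}.
$$

In (P), $|\operatorname{tr}B_x|=|\operatorname{tr}(B_x-B)|\le C|x|\,b\|K\|_F$. So both numerators on the right are $O_P(b)$.

In either model, (14) and (16) now give $\varrho=1-\frac12\langle B\rangle+O_P(\varepsilon b)$. Also $\beta=\alpha+\ell^\top g+O_P(\varepsilon\|\ell\|)$, by the expansion in Section 5. Multiplying the two proves the first claim.

**Step 4: the variance estimate.** In (D), $\hat B=f(\tilde R)/\tilde h$. In (P),

$$
(c\operatorname{tr}\tilde R)\,\hat B=f(\tilde R)-\tilde h^{-1}\operatorname{tr}f(\tilde R)\,\tilde R^2 .
$$

In both cases $\|\hat B-B\|_F=O_P(\varepsilon b)$. Hence

$$
\|T\hat B-\alpha B\|_F=O_P(\varepsilon\sqrt V),\qquad T\operatorname{tr}(R\hat B)/\hat h^{1/2}=\alpha\operatorname{tr}KB+O_P(\varepsilon\sqrt V). \tag{17}
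$$

This proves the claim about $\hat\nu$.

By (11) and (13), the vector $Ra$ in (D) and the vector $RXa/m$ in (P) both equal $\Pi(\ell_x-\beta K_xy/\sqrt h)$. In (P) this uses $\Pi K_xg=0$. With (14) and (15), we get

$$
\hat\ell=\Pi(\ell-\alpha Bg)+O_P(\varepsilon\sqrt V).
$$

Finally, $y^\top\ell=O_P(\varepsilon\|\ell\|)$ and $y^\top Bg=\operatorname{tr}KB+O_P(\varepsilon b)$. So

$$
\|\hat\ell\|^2=\|\ell-\alpha Bg\|^2-\alpha^2(\operatorname{tr}KB)^2+O_P(\varepsilon V).
$$

Combining this with (17) proves the claim about $\hat V$. ∎

### Coverage

Rescale $(\ell,\alpha B)$ so that $V=1$. We use Stein's method with Gaussian integration by parts, as in [14].

Put $v=\ell-\frac\alpha2Bg$. Then $\mathbb E[Q\varphi(g)]=\mathbb E[v^\top\nabla\varphi(g)]$. Direct computation gives

$$
\mathbb E(1-v^\top\nabla Q)^2\le\tfrac94\nu^2,\qquad\mathbb E\|v\|^2\le1,\qquad\mathbb E\mathcal D^2\le4\nu^2,\qquad\mathbb E\|\nabla\mathcal D\|^2\le8\nu^2 .
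$$

The bounded solution of Stein's equation $\varphi'(w)-w\varphi(w)=1_{w\le t}-\Phi(t)$ satisfies $|\varphi|,|\varphi'|\le1$. Applying it to $\pm Q+z|\mathcal D|$, for any $z\ge0$, gives

$$
\sup_t\big|\mathbb P(\pm Q+z|\mathcal D|\le t)-\Phi(t)\big|\le\mathbb E|1-v^\top\nabla Q|+z\,\mathbb E|\mathcal D|+z\,\mathbb E\|v\|\|\nabla\mathcal D\|\le(2+5z)\nu. \tag{18}
$$

Since $(1+\mathcal D)_+^{1/2}\ge1-|\mathcal D|$, it follows that

$$
\mathbb P\big(|Q|>z(1+\mathcal D)_+^{1/2}+t\big)\le2(1-\Phi(z+t))+2(2+5z)\nu .
$$

For $t>0$, Chebyshev's inequality also bounds this probability by $t^{-2}$.

Take $z=\Phi^{-1}(1-\gamma/2)$, $\nu'=(2+5z)\nu/\gamma$, and $t=C_\gamma\nu=4\nu'/\sqrt\gamma$.

- If $\nu'\ge\frac14$, then $t^{-2}\le\gamma$.
- If $\nu'<\frac14$, use that the Gaussian hazard rate exceeds $\frac34$ on $[0,\infty)$. The first bound is then at most $\gamma(e^{-3\nu'}+2\nu')\le\gamma$.

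In each case, replacing $t$ by $t-o(1)$ changes the bound by $o(1)$. Lemma 6 therefore gives the coverage in (a).

### The remaining claims

By Lemma 6, the error and the length are $O_P(\sqrt V)$. Unconditionally, Section 4 gives $\|\ell\|^2=(1+o_P(1))s^2/\theta$ and $b=O_P(\varepsilon_*)$. This completes (a).

Under (b) we use $\nu\le C|\alpha|\varepsilon^2$, and under (c) we use $\nu\le|\alpha|b$. In both cases $\nu/\sqrt V\to0$ in probability. Then $\hat V/V\to1$, and (18) with $z=0$ gives normality. Under (c), also $V/\|\ell\|^2\to1$. ∎

### Unknown $\sigma$ in (D)

Suppose a bound $r\ge\operatorname{rank}S$ is known. Let $\hat\sigma=\|Y-Y_r\|_F/n$, where $Y_r$ is the best rank-$r$ approximation of $Y$. Then Theorem 2 holds with $\hat\sigma$ in place of $\sigma$ under either of these conditions:

- $r=o(\sqrt n)$;
- $r=o(n)$ and $|\alpha|\rho r/n=o(s)$, which the hypotheses of [1, Theorem 2.2] imply.

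To see this, note that the Eckart–Young theorem gives

$$
\|W\|_F^2-2r\|W\|^2\le\|Y-Y_r\|_F^2/\sigma^2\le\|W\|_F^2 .
$$

So $\hat\sigma/\sigma=1+O_P(r/n)$. The substitution multiplies $\hat\nu$ and each term of $\hat V$ by $1+o_P(1)$. It changes $T$ by $O_P(|T|\operatorname{tr}\hat B\cdot r/n)$.

Under the first condition this change is $o_P(\sqrt V)$, because $\operatorname{tr}\hat B\le\sqrt n\|\hat B\|_F$. Under the second it is $o_P(\sqrt V)$, because $\operatorname{tr}\hat B=O_P(\operatorname{tr}K^2)=O_P(\rho)$ by Proposition 4(iii).

## 7. Proof of Theorem 3

Scale so that $\sigma=1$.

**(a)** For $a=u_k$ we have $F=u_k^\top\hat u/|e_k|$. For the eigenvalue nearest to $\lambda$, this gives $F\le\Delta$, which proves the first claim.

If $\mathrm{Kol}(S)\to0$, then $\mathbb EF^2\ge1-o(1)$ uniformly in $k$. Hence $1\ge\sum_{k\ne j}\mathbb E(u_k^\top\hat u)^2\ge(1-o(1))\rho$.

**(b)** By symmetry take $j=1$ and $a=u_2$. Then $F=\Delta\sin\phi$, where $2\phi$ is the argument of the planar vector $(\Delta/2+g_1,\,g_2)$ and $g_1,g_2$ are independent standard normals.

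Let $\phi_0=\arcsin(1/\Delta)$. On $\{g_1>-\Delta/2\}$, the event $F\le1$ is the event $g_2\cos2\phi_0\le(\Delta/2+g_1)\sin2\phi_0$. Hence

$$
\mathbb P(F\le1)=\Phi\big(\sqrt{1-\Delta^{-2}}\big)+O(e^{-\Delta^2/8}),
$$

which proves the claim.

**(c)** We use the standard testing argument for interval length (see [15]), with an Ingster-type sign mixture. Assume $\alpha\ge0$, and let $G_0=\operatorname{diag}(e_k)$. For $t\in\mathbb R^{n-1}$ put

$$
S_t=\begin{pmatrix}\lambda-t^\top G_0t&t^\top\\ t&\Lambda\end{pmatrix}.
$$

The vector $(1,G_0t)$ is an eigenvector of $S_t$ with eigenvalue $\lambda$. By interlacing, this is the $j$-th eigenvalue and it is simple.

As in (13), $(\lambda I-S_t)^+$ is a compression of $0\oplus G_0$. Compression does not increase Schatten norms, so $S_t$ belongs to the stated class. Its functional is

$$
\alpha_t=\frac{\alpha+a_\perp^\top G_0t}{\sqrt{1+\|G_0t\|^2}} .
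$$

Put $w=\alpha\sqrt{\rho_4}$, $c_0=1/16$ and $c_1=1/128$.

*Case $s\ge c_1w$.* Take $t=c_1G_0a_\perp/s$. By Pinsker's inequality, the laws under $S$ and $S_t$ are within $c_1$ in total variation. Since $\|G_0t\|^2\le c_1^2\sqrt{\rho_4}\le1$,

$$
\alpha_t-\alpha\ge c_1s/\sqrt2-c_1^2w/2\ge c_1s/5 .
$$

Under $S$, the interval contains both $\alpha$ and $\alpha_t$ with probability at least $1-2\gamma-c_1\ge3/8$.

*Case $s<c_1w$.* Take $t_k=\pm c_0^{1/2}\rho_4^{-1/4}e_k$ with independent uniform signs. Then $\sum t_k^4=c_0^2$. The number $t^\top G_0t$ is nonrandom, and is at most $c_0$ in absolute value. The chi-square divergence of the mixture from the law under $S$ is therefore

$$
e^{(t^\top G_0t)^2/2}\prod_k\cosh(t_k^2)-1\le e^{c_0^2}-1 .
$$

So the total variation distance is at most $1/16$.

Since $\|G_0t\|^2=c_0\sqrt{\rho_4}\le1$, we have $|\alpha_t|\le\alpha-c_0w/4+|a_\perp^\top G_0t|$. Also $\mathbb E(a_\perp^\top G_0t)^2\le c_0s^2$. By Chebyshev's inequality, $|\alpha_t|\le\alpha-c_0w/8$ with probability at least $15/16$.

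So under $S$, the interval contains both $\alpha$ and a point at most $\alpha-c_0w/8$ with probability at least $1-2\gamma-1/8\ge3/8$.

In both cases the length is at least $(s+w)/C$ with probability at least $3/8$. ∎

## References

1. J. Agterberg. Statistical inference for linear functions of eigenvectors with small eigengaps. arXiv:2308.02480.
2. G. Li, C. Cai, H. V. Poor, Y. Chen. Minimax estimation of linear functions of eigenvectors in the face of small eigen-gaps. arXiv:2104.03298.
3. C. Cheng, Y. Wei, Y. Chen. Tackling small eigen-gaps: fine-grained eigenvector estimation and inference under heteroscedastic noise. arXiv:2001.04620.
4. V. Koltchinskii, M. Löffler, R. Nickl. Efficient estimation of linear functionals of principal components. *Ann. Statist.* 48 (2020).
5. Z. Bao, X. Ding, J. Wang, K. Wang. Statistical inference for principal components of spiked covariance matrices. arXiv:2008.11903.
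6. Z. Pu, X. Zhang, J. Hu, Z. Bai, arXiv:2405.08524; Y. Yin, W. Zhou, arXiv:2408.13848.
7. P. Tran, V. Vu. Estimating eigenvectors and eigenspaces of covariance matrices: optimal bounds and conditions for consistency. arXiv:2607.23964.
8. T. H. Dinh, C. T. Le, M. T. Ho. Spectral reduction of sample covariance matrices and applications to principal component analysis. arXiv:2612.16989.
9. Z. Bai, J. Yao. On sample eigenvalues in a generalized spiked population model. *J. Multivariate Anal.* 106 (2012).
10. M. Capitaine, C. Donati-Martin, D. Féral, M. Février. Free convolution with a semicircular distribution and eigenvalues of spiked deformations of Wigner matrices. *Electron. J. Probab.* 16 (2011).
11. D. Paul. Asymptotics of sample eigenstructure for a large dimensional spiked covariance model. *Statist. Sinica* 17 (2007).
12. P. von Soosten, S. Warzel. Random characteristics for Wigner matrices. *Electron. Commun. Probab.* 24 (2019).
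13. P. Bourgade. Extreme gaps between eigenvalues of Wigner matrices. arXiv:1812.10376.
14. I. Nourdin, G. Peccati. Stein's method on Wiener chaos. *Probab. Theory Related Fields* 145 (2009).
15. T. T. Cai, Z. Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. *Ann. Statist.* 45 (2017).
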